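\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\topint}{int}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Vm}{\mathcal{V}}

\begin{document}

\title{Gorenstein spherical Fano varieties via special facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

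\begin{abstract}
Gagliardi and Hofscheier classified the Gorenstein Fano embeddings of a
spherical homogeneous space by polytopes. They deduced that a
$\Q$-factorial Gorenstein spherical Fano variety of dimension $d$ has
Picard number at most $2d$, with equality only for powers of the del Pezzo
surface of degree six. We give short proofs of these results. The convexity
of the valuation cone lets us run {\O}bro's special facet argument inside
that cone. This yields both the bound and the extreme case, without
assuming either of them for toric or horospherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. By a Gorenstein Fano variety we mean a
normal complete variety $X$ for which $-K_X$ is an ample Cartier divisor.
The toric ones correspond to reflexive polytopes (see \cite{Bat94}). This
correspondence was carried over to horospherical varieties by Pasquier in
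\cite{Pas08}, and to all spherical varieties by Gagliardi and Hofscheier in
\cite{GH15}, who used it to obtain a sharp bound for the Picard number.
We reprove the two theorems of \cite{GH15}, which we state after fixing
some notation.

Let $G$ be a connected reductive group with Borel subgroup $B$, and let
$G/H$ be a \emph{spherical} homogeneous space, that is, one with an open
$B$-orbit. An \emph{embedding} of $G/H$ is a normal irreducible $G$-variety
$X$ together with an equivariant open immersion $G/H \hookrightarrow X$.
The weights of the $B$-semi-invariant rational functions on $G/H$ form a
lattice $\Mm$, whose rank we call $r$. Let $\Nm$ be the dual lattice. We
regard elements of $\Mm_\Q$ as linear forms on $\Nm_\Q$. Restricting a
valuation to the semi-invariant functions gives a point of $\Nm_\Q$. In
this way the $G$-invariant $\Q$-valued valuations are identified with a
full-dimensional convex polyhedral cone $\Vm \subseteq \Nm_\Q$, the
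\emph{valuation cone} (see \cite{Kno91}).

For an embedding $X$, let $\Delta$ be the finite set of its $B$-invariant
prime divisors, and let $\rho(D) \in \Nm$ be the point given by the
valuation of $D \in \Delta$. The members of $\Delta$ which are not
$G$-invariant are the \emph{colors}. They form a set $\Dm$ depending only
on $G/H$. Brion showed in \cite[4.1 and 4.2]{Bri97} that
\begin{equation}\label{eq:K}
  -K_X = \sum_{D \in \Delta} m_D D,
\end{equation}
where $m_D = 1$ for $G$-invariant $D$, and the $m_D$ for $D \in \Dm$ are
certain positive integers depending only on $G/H$. Their values play no
role below. We put
\[
  u_D \coloneqq \rho(D)/m_D
  \qquad\text{and}\qquad
  Q_X \coloneqq \conv(u_D : D \in \Delta).
\]

\begin{definition}
  Let $Q \subseteq \Nm_\Q$ be a polytope with $0 \in \topint(Q)$. For a
  facet $F$ of $Q$, let $h_F \in \Mm_\Q$ be the linear form which equals
  $1$ on $F$. We call $F$ \emph{supported} if $\topint(\cone(F))$ meets
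  $\Vm$.
\end{definition}

The forms $-h_F$ are the vertices of the dual polytope, so the next
definition is the same as \cite[Definition~1.8]{GH15}.

\begin{definition}\label{def:refl}
  A polytope $Q \subseteq \Nm_\Q$ is \emph{$G/H$-reflexive} if
  \begin{enumerate}
  \item $u_D \in Q$ for all $D \in \Dm$,
  \item $0 \in \topint(Q)$,
  \item each vertex of $Q$ lies in $\{u_D : D \in \Dm\}$ or in
    $\Nm \cap \Vm$,
  \item $h_F \in \Mm$ for all supported facets $F$ of $Q$.
  \end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~1.9]{GH15}}]\label{th:bij}
  The map $X \mapsto Q_X$ is a bijection from the isomorphism classes of
  Gorenstein Fano embeddings of $G/H$ to the $G/H$-reflexive polytopes.
\end{theorem}

Let $S_3$ denote $\Pb^2$ blown up in three non-collinear points.

\begin{theorem}[{\cite[Theorem~1.10]{GH15}}]\label{th:main}
  The Picard number of a $d$-dimensional $\Q$-factorial Gorenstein
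  spherical Fano variety $X$ satisfies
  \[
    \rho_X \le 2d.
  \]
  Equality holds precisely when $d$ is even and $X \cong (S_3)^{d/2}$.
\end{theorem}

For Theorem~\ref{th:bij} we use the same construction as \cite{GH15}, and
we shorten its verification by expressing ampleness through one system of
inequalities. A version in terms of momentum polytopes can be found in
\cite{CPV}.

The main simplification concerns Theorem~\ref{th:main}. Its toric case is
due to Casagrande \cite{Cas06}, who relies on \cite[Theorem~5.8]{Nil05}
for the case of equality, and its horospherical case is due to Pasquier
\cite{Pas08}. For toric varieties, He and Nill \cite{HN26} have recently
removed the assumption of $\Q$-factoriality. The difficulty in the
spherical case is that an unsupported facet of $Q_X$ need neither be a
simplex nor have an integral equation. The proof in
\cite[Sections~11--13]{GH15} enlarges $Q_X$ to a simplicial polytope by
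stellar subdivisions, and then makes a double count weighted by a linear
relation between the forms $h_F$ and the spherical roots. In the extreme
case it reduces $G$ to a product of a torus and copies of $\mathrm{SL}_2$,
analyzes the colors to show that $X$ is horospherical, and quotes
\cite{Pas08}.

We need none of these steps. Let $s$ be the sum of the points $u_D$ over
the $G$-invariant divisors only. We use three times that $\Vm$ is a convex
cone. First, a ray starting in $\Vm$ with direction in $\Vm$ stays in
$\Vm$, so the neighboring facets which matter are supported. Second, $s$
lies in $\Vm$, hence in the cone over a supported facet, and a count at
this one facet proves the inequality. Third, equality forces $s = 0$, which
gives $\Vm = \Nm_\Q$. We then read off the vertices of $Q_X$ directly.

The toric models for this argument are the following. Counting at a facet
whose cone contains the sum of the vertices is {\O}bro's method of
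\emph{special facets} \cite[Section~3]{Obr08}. The toric case of
Lemma~\ref{le:wall} goes back to \cite[Remark~5(2)]{Deb03} and
\cite[Lemma~5.5]{Nil05}, and our formulation follows
\cite[Section~2.2]{NO10}. In the extreme case, central symmetry is
obtained as in \cite{Cas06}, and the final comparison of neighboring facets
is close to computations in \cite{Obr08} and \cite{NO10}.

\subsection*{List of general notation}
\begin{description}
\item[$d$, $r$] the dimension of $G/H$ and the rank of $\Mm$,
\item[$k$, $n$] the numbers of colors and of $G$-invariant prime divisors
  of $X$,
\item[$\cone(A)$] the convex cone generated by $A$, with
  $\cone(\emptyset) = \{0\}$,
\item[$\topint(A)$, $\relint(A)$] the interior and the relative interior
  of $A$.
\end{description}

\section{Notation and standard results}

This section states the general theory which we use. All of it is used in
\cite{GH15} as well, and none of it is specific to Fano varieties.

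A \emph{colored cone} is a pair $(\Cm, \Fm)$, where $\Fm \subseteq \Dm$
satisfies $0 \notin \rho(\Fm)$, and $\Cm$ is a strictly convex cone
generated by $\rho(\Fm)$ and finitely many points of $\Vm$ such that
$\relint(\Cm)$ meets $\Vm$. Its \emph{faces} are the pairs
$(\Cm', \Fm \cap \rho^{-1}(\Cm'))$, where $\Cm'$ is a face of $\Cm$ whose
relative interior meets $\Vm$. A \emph{colored fan} is a nonempty finite
set of colored cones, closed under taking faces, such that no point of
$\Vm$ lies in the relative interior of two of them.

For a $G$-orbit $Y$ in an embedding $X$ we set
\[
  \Delta_Y \coloneqq \{D \in \Delta : Y \subseteq D\},
  \qquad
  \Cm_Y \coloneqq \cone(\rho(\Delta_Y)).
\]

\begin{theorem}[{\cite{LV83, Kno91}, see also \cite[Section~15]{Tim11}}]
  \label{th:LV}
  Assigning to $X$ the set of pairs $(\Cm_Y, \Delta_Y \cap \Dm)$ gives a
  bijection from isomorphism classes of embeddings of $G/H$ to colored
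  fans. An orbit $Y$ lies in the closure of $Y'$ if and only if the
  colored cone of $Y'$ is a face of that of $Y$. The $G$-invariant prime
  divisors $D$ correspond to the rays without colors, and $\rho(D)$ is the
  primitive generator of the ray. The variety $X$ is complete if and only
  if the cones cover $\Vm$, and then $Y$ is closed if and only if
  $\dim \Cm_Y = r$.
\end{theorem}

\begin{theorem}[{\cite{Bri89}, see also \cite[Section~17]{Tim11}}]
  \label{th:div}
  Let $X$ be a complete embedding and $\delta = \sum_{D \in \Delta} a_D D$
  a Weil divisor.
  \begin{enumerate}
  \item The class group of $X$ is generated by $\Delta$, with relations
    $\sum_D \chi(\rho(D)) D = 0$ for $\chi \in \Mm$.
  \item The divisor $\delta$ is Cartier if and only if for each closed
    orbit $Y$ there is $h_Y \in \Mm$ with $h_Y(\rho(D)) = a_D$ for all
    $D \in \Delta_Y$.
  \item In that case, $\delta$ is ample if and only if
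    $h_Y(\rho(D)) < a_D$ for all closed orbits $Y$ and all
    $D \in \Delta \setminus \Delta_Y$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Part (3) is often stated with the inequalities for colors only, together
  with strict convexity: $h_Y < h_{Y'}$ on $\Cm_{Y'} \setminus \Cm_Y$ for
  closed orbits $Y, Y'$. The two forms are equivalent. The inequalities in
  (3), applied to the generators of $\Cm_{Y'}$, give strict convexity.
  Conversely, a $G$-invariant $D \notin \Delta_Y$ contains a closed orbit
  $Y'$, and $\rho(D) \in \Cm_{Y'} \setminus \Cm_Y$ by Theorem~\ref{th:LV}.
\end{remark}

By \eqref{eq:K}, a complete embedding is therefore Gorenstein Fano if and
only if for each closed orbit $Y$ there is $h_Y \in \Mm$ such that
\begin{equation}\label{eq:fano}
  h_Y(u_D) \le 1 \text{ for all } D \in \Delta,
  \text{ with equality exactly for } D \in \Delta_Y.
\end{equation}

A simple root $\alpha$ is said to \emph{move} a color if that color is not
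stable under the minimal parabolic subgroup $P_\alpha \supseteq B$. Let
$P \supseteq B$ be the stabilizer of the open $B$-orbit, and $R_u(P)$ its
unipotent radical.

\begin{theorem}[{\cite[Theorem~4.7 and Section~30.10]{Tim11},
    \cite{Lun97}}]\label{th:loc}
  The open $B$-orbit is isomorphic to $R_u(P) \times A$, where $A$ is an
  $r$-dimensional quotient torus of a Levi subgroup of $P$. A simple root
  moves at most two colors. If it moves two, then it is a spherical root,
  so that it defines a facet of $\Vm$.
\end{theorem}

\begin{cor}\label{cor:colors}
  We have $k \le 2(d-r)$, and $k \le d-r$ if $\Vm = \Nm_\Q$. If $d = r$,
  then $G/H$ is a quotient torus of $G$.
\end{cor}
\begin{proof}
  Each color is moved by some simple root, which is then a root of
  $R_u(P)$. There are $\dim R_u(P) = d-r$ roots of $R_u(P)$, and the two
  bounds follow. If $d = r$, then $P = G$, and hence $G/H = A$.
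\end{proof}

If $r = 0$, then $G/H$ is a flag variety. It is Fano, it is its own only
embedding, and its Picard number is $k \le d$. Both theorems are clear in
this case, so we assume $r \ge 1$ from now on.

\section{Proof of Theorem~\ref{th:bij}: Fano embeddings and polytopes}

\begin{lemma}\label{le:cover}
  Let $Q \subseteq \Nm_\Q$ be a polytope with $0 \in \topint(Q)$. The
  cones over a set of facets of $Q$ cover $\Vm$ if and only if this set
  contains all supported facets.
\end{lemma}
\begin{proof}
  An interior point of the cone over a facet lies in the cone over no
  other facet, so every supported facet is needed. Since $\Vm$ is convex
  and full-dimensional, such interior points are dense in $\Vm$. Hence the
  closed cones over the supported facets suffice.
\end{proof}

\begin{prop}\label{prop:XtoQ}
  Let $X$ be a Gorenstein Fano embedding. Then $Q_X$ is $G/H$-reflexive.
  Its supported facets are the sets
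  $F_Y \coloneqq \conv(u_D : D \in \Delta_Y)$ for the closed orbits $Y$,
  and $u_D \in F_Y$ holds only for $D \in \Delta_Y$.
\end{prop}
\begin{proof}
  If $\chi \in \Mm$ is nonnegative on $Q_X$, then a semi-invariant
  function of weight $\chi$ has no poles on the complete variety $X$, so
  $\chi = 0$. Thus $0 \in \topint(Q_X)$. By \eqref{eq:fano}, the equation
  $h_Y = 1$ cuts out $F_Y$ as a face of $Q_X$, and this face contains
  $u_D$ only for $D \in \Delta_Y$. As $\cone(F_Y) = \Cm_Y$, it is a
  supported facet. The cones $\Cm_Y$ cover $\Vm$, so by
  Lemma~\ref{le:cover} there are no other supported facets. This proves
  condition (4) of Definition~\ref{def:refl}. Conditions (1) and (3) hold
  by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
  By Proposition~\ref{prop:XtoQ}, the map is well defined, and the maximal
  colored cones of $X$ are the pairs
  \begin{equation}\label{eq:cones}
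    \bigl(\cone(F),\ \{D \in \Dm : u_D \in F\}\bigr)
  \end{equation}
  for the supported facets $F$ of $Q_X$. Hence the map is injective.

  Let $Q$ be $G/H$-reflexive. Take the pairs \eqref{eq:cones} for all
  faces $F \ne Q$, the empty one included, such that $\relint(\cone(F))$
  meets $\Vm$. They are colored cones by conditions (2) and (3). They are
  closed under taking faces, have disjoint relative interiors, and cover
  $\Vm$. So they define a complete embedding $X$, whose closed orbits
  correspond to the supported facets of $Q$.

  By (3), the rays without colors are spanned by the vertices $w$ of $Q$
  outside $\{u_D : D \in \Dm\}$, and these lie in $\Nm \cap \Vm$. Each
  such $w$ lies on a supported facet $F$ by Lemma~\ref{le:cover}, and is
  primitive because $h_F(w) = 1$ and $h_F \in \Mm$. These vertices are
  therefore exactly the points $u_D$ of the $G$-invariant prime divisors
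  of $X$. With (1), this gives $Q_X = Q$. Finally, if the closed orbit $Y$
  corresponds to $F$, then $\Delta_Y = \{D \in \Delta : u_D \in F\}$ by
  Theorem~\ref{th:LV}. Hence $h_Y \coloneqq h_F$ satisfies
  \eqref{eq:fano}, and $X$ is Gorenstein Fano.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the upper bound}

Let $X$ be a $\Q$-factorial Gorenstein Fano embedding, and let
$Q \coloneqq Q_X$. Since the $\rho(D)$ span $\Nm_\Q$,
Theorem~\ref{th:div}(1) gives $\rho_X = n + k - r$. We set
\[
  E \coloneqq \{u_D : D \in \Delta \setminus \Dm\}
  \qquad\text{and}\qquad
  s \coloneqq \sum_{u \in E} u.
\]
The set $E$ consists of $n$ nonzero points of $Q \cap \Nm \cap \Vm$.

As every divisor is $\Q$-Cartier, Theorem~\ref{th:div}(2) shows that the
family $(u_D)_{D \in \Delta_Y}$ is linearly independent for each closed
orbit $Y$. By Proposition~\ref{prop:XtoQ}, each supported facet $F$ of $Q$
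thus has the following properties.
\begin{enumerate}
\item[(a)] The vertices of $F$ form a basis of $\Nm_\Q$, and every point
  of $E \cap F$ is one of them.
\item[(b)] The form $h_F$ lies in $\Mm$, so its values on $E$ are integers
  $\le 1$.
\end{enumerate}
We write $Z_F \coloneqq \{u \in E : h_F(u) = 0\}$.

\begin{lemma}\label{le:wall}
  Let $F$ be a supported facet with vertices $e_1, \ldots, e_r$, and let
  $e_1^*, \ldots, e_r^*$ be the dual basis. For each $u \in Z_F$ there is
  an index $i$ such that
  \begin{enumerate}
  \item $u$ and the $e_j$ with $j \ne i$ are the vertices of a supported
    facet,
  \item $u$ is the only point of $Z_F$ at which $e_i^*$ is negative.
  \end{enumerate}
  In particular, $|Z_F| \le r$.
\end{lemma}
\begin{proof}
  The coordinates of $u \ne 0$ add up to $h_F(u) = 0$, so at least one of
  them is negative. For $x \in \topint(\cone(F)) \cap \Vm$, the ray
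  $x + tu$, $t \ge 0$, stays in $\Vm$. The set of such $x$ has nonempty
  interior, so we can choose $x$ for which the numbers
  $t_j \coloneqq -e_j^*(x)/e_j^*(u)$, taken over the $j$ with
  $e_j^*(u) < 0$, are distinct. Let $t_i$ be the smallest of them. At time
  $t_i$ the ray leaves $\cone(F)$ through the relative interior of the
  wall $\cone(e_j : j \ne i)$. It then enters $\topint(\cone(F'))$, where
  $F'$ is the other facet of $Q$ containing the $e_j$ with $j \ne i$.
  Hence $F'$ is supported.

  We have $h_{F'} = h_F - c\,e_i^*$ with $c = 1 - h_{F'}(e_i) > 0$. If
  $w \in Z_F$ and $e_i^*(w) < 0$, then $h_{F'}(w) > 0$, and so
  $h_{F'}(w) = 1$ by (b). By (a), $w$ is the unique vertex of $F'$ outside
  $F$. Since this applies to $w = u$, both claims follow.
\end{proof}

\begin{prop}\label{prop:ineq}
  We have $n \le 3r$, and $n = 3r$ implies $s = 0$.
\end{prop}
\begin{proof}
  For every supported facet $F$, properties (a) and (b) and
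  Lemma~\ref{le:wall} give
  \begin{equation}\label{eq:count}
    n + h_F(s) = \sum_{u \in E} \bigl(1 + h_F(u)\bigr)
    \le 2\,|E \cap F| + |Z_F| \le 3r.
  \end{equation}
  Since $\Vm$ is a convex cone, it contains $s$. By Lemma~\ref{le:cover},
  we can choose $F$ with $s \in \cone(F)$. Then $h_F(s) \ge 0$, with
  equality only if $s = 0$.
\end{proof}

Together with Corollary~\ref{cor:colors}, this proves the bound:
\begin{equation}\label{eq:bound}
  \rho_X = n + k - r \le 3r + 2(d-r) - r = 2d.
\end{equation}

\section{Proof of Theorem~\ref{th:main}: the case of equality}

The surface $S_3$ has Picard number $4$, so $(S_3)^{d/2}$ attains the
bound. Conversely, we keep the notation of the previous section and assume
$\rho_X = 2d$. By \eqref{eq:bound}, we have $n = 3r$ and $k = 2(d-r)$.
Proposition~\ref{prop:ineq} gives $s = 0$, so equality holds throughout
\eqref{eq:count} for \emph{every} supported facet $F$. This means that
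\begin{equation}\label{eq:tight}
  |E \cap F| = r, \qquad |Z_F| = r, \qquad h_F \ge -1 \text{ on } E.
\end{equation}

\begin{prop}\label{prop:toric}
  All facets of $Q$ are supported, and $X$ is the toric variety of the
  face fan of $Q$. The set of vertices of $Q$ is $E$, and $E = -E$.
\end{prop}
\begin{proof}
  As $s = 0$, the negative of any point of $E$ is the sum of the others,
  and so lies in $\Vm$. By \eqref{eq:tight} and (a), the set $E$ contains
  a basis of $\Nm_\Q$. Hence $\Vm = \Nm_\Q$, and all facets are supported.
  Corollary~\ref{cor:colors} now gives $2(d-r) = k \le d-r$. Thus $d = r$,
  there are no colors, and $G/H$ is a torus. By \eqref{eq:cones}, the fan
  of $X$ is the face fan of $Q = \conv(E)$. Its rays correspond to the
  points of $E$, so these are the vertices of $Q$. Finally, the last
  condition in \eqref{eq:tight} holds for all facets, which says that
  $-Q \subseteq Q$. Hence $Q = -Q$ and $E = -E$.
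\end{proof}

\begin{prop}\label{prop:hex}
  There are a basis $e_1, \ldots, e_d$ of the lattice $\Nm$ and a
  partition of $\{1, \ldots, d\}$ into pairs $\{i,j\}$ such that $E$ is
  the union of the sets $\{\pm e_i, \pm e_j, \pm(e_i - e_j)\}$.
\end{prop}
\begin{proof}
  Let $e_1, \ldots, e_d$ be the vertices of a facet $F$. By
  \eqref{eq:tight} and $E = -E$, we have
  $E = \{\pm e_1, \ldots, \pm e_d\} \cup Z_F$ and $|Z_F| = d$. So every
  index occurs in Lemma~\ref{le:wall}, and we can write
  $Z_F = \{z_1, \ldots, z_d\}$, where $z_i$ has index $i$. By part (2) of
  the lemma, $e_j^*(z_i) < 0$ holds if and only if $j = i$.

  Let $F_i$ be the facet obtained from $F$ by exchanging $e_i$ for $z_i$.
  By (a), neither $e_i$ nor $-e_i$ lies on $F_i$. The integer
  $h_{F_i}(e_i)$ thus has absolute value less than $1$, so it vanishes.
  Evaluating on the basis, we find
  \[
    e_i^* = h_F - h_{F_i}.
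  \]
  It follows that all $e_i^*$ lie in $\Mm$, so that $e_1, \ldots, e_d$ is
  a basis of $\Nm$, and also that $e_i^*(z_i) = -1$.

  Since $Z_F = -Z_F$, the indices split into pairs $\{i,j\}$ with
  $z_j = -z_i$. The only negative coordinate of $z_i$ is then the $i$-th,
  which is $-1$, and its only positive coordinate is the $j$-th, which is
  $1$. Hence $z_i = e_j - e_i$.
\end{proof}

By Proposition~\ref{prop:hex}, the dimension $d$ is even and $Q$ is the
convex hull of $d/2$ hexagons lying in complementary direct summands of
$\Nm$. The face fan of $Q$ is the product of their face fans, each of which
is the fan of $S_3$. Proposition~\ref{prop:toric} gives
$X \cong (S_3)^{d/2}$, which completes the proof of Theorem~\ref{th:main}.

\end{document}
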